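\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Mb}[1]{\overline{\mathrm{M}}_{0,#1}}
\newcommand{\Mzn}{\Mb{n}}

\begin{document}

\title{Fixed curves on $\Mzn$ as sums of F-curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Moon and Swinarski on the locus in
$\Mzn$ fixed by a cyclic group of permutations, with a corrected count of its
components. The decomposition into F-curves is one telescoping sum. We also
decompose the fixed curves of all other finite groups, for every $n$, without
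toric degenerations or computer calculation.
\end{abstract}

\maketitle

\section{Introduction}

The contractions of a projective variety are governed by its cone of curves. On
the moduli space $\Mzn$ of stable $n$-pointed rational curves, the most visible
curves are the one-dimensional boundary strata, or \emph{F-curves}. Much of the
work on this space has been guided by the following statement.

\begin{conjecture}[F-conjecture, {\cite[Question 1.1]{KM96}}]
Every curve on $\Mzn$ is numerically equivalent to a nonnegative linear
combination of F-curves.
\end{conjecture}

This holds for $n\le 7$ by Keel and McKernan (\cite{KM96}) and for $n=8$ by
Fedorchuk and Mellit (\cite{FM25}). A very recent preprint of Alexeev disproves
it for all large $n$ (\cite{Ale26a}), so the question must be asked of particular
curves. Castravet and Tevelev answered it for certain rigid curves
(\cite{CT12}), and Moon and Swinarski studied it for curves fixed by a finite
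group (\cite{MS14}).

\subsection{Aim of this paper}

We work over $\CC$, with $n\ge3$. A subgroup $G\subset S_n$ acts on $\Mzn$ by
permuting the labels $[n]=\{1,\dots,n\}$. Write $\Mzn^G$ for the closure of the
set of $G$-fixed points of the interior $\mathrm{M}_{0,n}$. The paper \cite{MS14}
contains a theorem on this locus for cyclic $G$, and a computational method that
decomposes the fixed curves of the other groups for $n\le 12$. Our aim is to
obtain both results from short identities.

\subsection{Cyclic group case}

A permutation of order $r\ge 2$ is \emph{balanced} if it fixes at most two labels
and all its other cycles have length $r$. A curve is \emph{movable} if it belongs
to an irreducible family of curves covering a dense subset of $\Mzn$. Let
$\varphi$ be Euler's function.

\begin{theorem}\label{thm:cyclic}
Let $G=\langle\sigma\rangle$, where $\sigma\in S_n$ has order $r\ge2$ and fixes
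$j$ labels.
\begin{enumerate}
\item (Lemma \ref{lem:components}) The locus $\Mzn^G$ is nonempty exactly when
$\sigma$ is balanced.
\item (Lemma \ref{lem:components}, Proposition \ref{prop:family}) It then has
$\varphi(r)$ irreducible components if $j>0$, and $\lceil\varphi(r)/2\rceil$ if
$j=0$. If it is a curve, each component is isomorphic to $\PP^1$.
\item (Theorem \ref{thm:sum}, Remark \ref{rem:union}) If it is a curve, each
component, and also the whole locus, is numerically equivalent to a sum of
distinct F-curves.
\item (Proposition \ref{prop:family}) If it is a curve, each component is
movable, and hence so is the whole locus.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.2]{MS14} with one necessary correction. The locus is
stated there to be irreducible, which already fails for $(123)(456)\in S_7$
(Example \ref{ex:reducible}). The correct count is known (\cite{AH19}; see also
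\cite{Sch03}), and we reprove it.

The original proof of (3) tabulates intersection numbers for each $j$, invokes
the nonadjacent basis of $\mathrm{Pic}(\Mzn)$, and computes part of the dual
basis. The original proof of (4) is a separate study of the fibers of a product
of forgetful maps. We need no basis and no analysis of fibers. We write down one
family, in which $r$ points stand still and $r$ points are multiplied by $t$. It
visibly covers the interior, and its class is a telescoping sum of F-curves.

\subsection{Dihedral and polyhedral group cases}

For noncyclic groups, \cite{MS14} uses toric degenerations on Losev--Manin
spaces, followed by a computer search through Keel relations that is not
guaranteed to succeed. A second identity replaces both steps and removes the
bound $n\le12$.

\begin{theorem}\label{thm:noncyclic}
For every $n$ and every noncyclic $G\subset S_n$, each one-dimensional component
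of $\Mzn^G$ is numerically equivalent to a linear combination of F-curves with
nonnegative integer coefficients.
\end{theorem}

\subsection{Relation to earlier work}

Three ideas come from \cite{MS14}: viewing $\sigma$ as a rotation, reducing to
$j=2$ by forgetting points, and moving the curve by deforming its two orbits
separately. For $j\le 1$ our sum of F-curves agrees with theirs up to relabeling.
The symbols $\Delta(I)$ follow \cite{CT08}, and Lemma \ref{lem:class} is a
standard computation (compare \cite[Proposition 2.2]{Ale26b}). Alexeev notes that
curves given by polynomials of degree at most one, which include the cyclic
curves, lie in the cone of F-curves (\cite[Section 2.1 and Remark 3.12]{Ale26a}).
Lemma \ref{lem:ineq}(2) is a combinatorial form of that fact; for block designs
as curve classes, see \cite{FM25}. Identity \eqref{eq:J} was suggested by the
monogamy of mutual information (\cite{HHM13}). None of these results is assumed
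below.

\subsection{Structure of the paper}

Section \ref{sec:classes} recalls the standard facts that we use. Theorem
\ref{thm:cyclic} is proved in Sections \ref{sec:cyclic} and \ref{sec:sum}, and
Theorem \ref{thm:noncyclic} in Section \ref{sec:noncyclic}. Section
\ref{sec:examples} redoes the two long examples of \cite{MS14}.

\section{Curve classes on $\Mzn$}\label{sec:classes}

Let $N$ be a finite set of at least four labels. We drop the braces around
singletons. Consider the free abelian group with one generator
$\Delta(I)=\Delta(N\setminus I)$ for each boundary divisor $D_I=D_{N\setminus I}$
of $\Mb{N}$, and put $\Delta(I)=0$ if $I$ or $N\setminus I$ has at most one
element. Boundary divisors generate the Picard group (\cite{Kee92}), so we may
identify the numerical class of a one-cycle $C$ with
$\sum (C\cdot D_I)\,\Delta(I)$, summed over the boundary divisors.

For disjoint $X,Y,Z\subset N$, let $F(X,Y,Z)$ be the class of the F-curve whose
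four parts are $X$, $Y$, $Z$ and the rest of $N$. By \cite[Section 4]{KM96},
\begin{equation}\label{eq:F}
\begin{split}
F(X,Y,Z)={}&\Delta(X\cup Y)+\Delta(X\cup Z)+\Delta(Y\cup Z)\\
&-\Delta(X)-\Delta(Y)-\Delta(Z)-\Delta(X\cup Y\cup Z).
\end{split}
\end{equation}
If one of the four parts is empty we set $F(X,Y,Z)=0$, and \eqref{eq:F} remains
true. With this convention, a forgetful map pushes an F-curve forward by deleting
the forgotten labels from its parts.

\begin{lemma}\label{lem:class}
Let $x_i:\PP^1\to\PP^1$, $i\in N$, be morphisms whose graphs are pairwise
transverse and which take at least three distinct values at every $t$. For each
point $q$ where graphs cross, let $S_q$ be the set of labels of the graphs through
$q$. Then $t\mapsto(x_i(t))_{i\in N}$ extends to a morphism
$\gamma:\PP^1\to\Mb{N}$, and $\gamma_*[\PP^1]=\sum_q\Delta(S_q)$.
\end{lemma}

\begin{proof}
Blowing up $\PP^1\times\PP^1$ once at each $q$ separates the graphs. The
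exceptional curve over $q$ carries one node of its fiber and the marked points of
$S_q$. The proper transform of each fiber has at least three special points. So
we have a stable family with smooth total space. On such a family, the degree of
$D_I$ is the number of nodes separating $I$ from $N\setminus I$
(see \cite[Section 3.D]{HM98}).
\end{proof}

\section{Cyclic groups}\label{sec:cyclic}

Let $G$, $\sigma$, $r$ and $j$ be as in Theorem \ref{thm:cyclic}.

\begin{lemma}\label{lem:components}
The locus $\Mzn^G$ is nonempty exactly when $\sigma$ is balanced. If $\sigma$ is
balanced with $k$ cycles of length $r$, then every component has dimension $k-1$.
There are $\varphi(r)$ components if $j>0$, and $\lceil\varphi(r)/2\rceil$ if
$j=0$.
\end{lemma}

\begin{proof}
A point $(x_i)\in\mathrm{M}_{0,n}$ is fixed if and only if some M\"obius map
$\phi$ satisfies $\phi(x_i)=x_{\sigma(i)}$ for all $i$. Since $n\ge3$, this $\phi$
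is unique and has order $r$. In a suitable coordinate $\phi(z)=\zeta z$, with
$\zeta$ a primitive $r$-th root of unity. All its orbits other than $0$ and
$\infty$ have length $r$, so $\sigma$ is balanced.

Conversely, take a balanced $\sigma$ and any such $\zeta$. Place the first fixed
label, if any, at $0$ and the second, if any, at $\infty$. Place the $m$-th cycle
at $t_m\zeta,t_m\zeta^2,\dots,t_m\zeta^r$, where $t_1=1$ and $t_1^r,\dots,t_k^r$
are nonzero and distinct. This gives an irreducible constructible set $V_\zeta$
of fixed points, and every interior fixed point lies in some $V_\zeta$.

A fixed point determines $\phi$. Hence it determines this normalized coordinate
$z$, uniquely if $j>0$ and up to $z\mapsto 1/z$ if $j=0$. Therefore
$\dim V_\zeta=k-1$, and the sets $V_\zeta$ are pairwise disjoint, except that
$V_\zeta=V_{\zeta^{-1}}$ when $j=0$. Their closures are the components.
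\end{proof}

\begin{example}\label{ex:reducible}
Let $\sigma=(123)(456)\in S_7$ and let $\omega$ be a primitive cube root of unity.
Then $(x_1,x_2,x_3,x_7)$ equals $(\omega,\omega^2,1,0)$ along one fixed curve and
$(\omega^2,\omega,1,0)$ along another. The only M\"obius map matching the first
three entries is $z\mapsto1/z$, and it moves $0$. So the two curves are
different.
\end{example}

In the rest of this section and in the next, $\Mzn^G$ is a curve, that is, $k=2$.
If $n=4$, it is the F-curve $\Mb{4}\cong\PP^1$ and there is nothing to prove, so
assume $n\ge5$. Write $\sigma=(a_1\cdots a_r)(b_1\cdots b_r)$, let
$A=\{a_1,\dots,a_r\}$ and $B=\{b_1,\dots,b_r\}$, and name the fixed labels $0$ and
$\infty$ after their positions. Then $[n]$ is a subset of
$N=A\cup B\cup\{0,\infty\}$. Let $\pi:\Mb{N}\to\Mzn$ be the forgetful map.

Let $U\subset(\CC^*)^r\times(\CC^*)^r$ be the open set of pairs $(\alpha,\beta)$
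such that the $\alpha_i$ are distinct and the $\beta_l$ are distinct. For
$(\alpha,\beta)\in U$, define $\gamma_{\alpha,\beta}:\PP^1\to\Mb{N}$ by
\[
x_0=0,\qquad x_\infty=\infty,\qquad x_{a_i}=\alpha_i,\qquad x_{b_l}=t\beta_l .
\]
The component $\overline{V_\zeta}$ is the image of
$\pi\circ\gamma_{\alpha,\beta}$ for $\alpha_i=\beta_i=\zeta^i$.

\begin{proposition}\label{prop:family}
For every $(\alpha,\beta)\in U$, the map $\pi\circ\gamma_{\alpha,\beta}$ embeds
$\PP^1$ as a movable curve, and
\begin{equation}\label{eq:cyclicclass}
(\gamma_{\alpha,\beta})_*[\PP^1]
=\sum_{i,l=1}^r\Delta(a_i\cup b_l)+\Delta(0\cup A)+\Delta(0\cup B).
\end{equation}
\end{proposition}

\begin{proof}
The graphs cross at $r^2+2$ distinct points, always transversally. The labels
$a_i\cup b_l$ meet at $(\alpha_i/\beta_l,\alpha_i)$, the labels $0\cup B$ at
$(0,0)$, and the labels $\infty\cup B$ at $(\infty,\infty)$. Since
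$\Delta(\infty\cup B)=\Delta(0\cup A)$, Lemma \ref{lem:class} gives
\eqref{eq:cyclicclass}.

As $n\ge5$, the map $\pi$ retains $r+j\ge3$ constant points. The cross ratio of
three of them and $x_{b_1}$ is a morphism $\Mzn\to\PP^1$ whose composite with
$\pi\circ\gamma_{\alpha,\beta}$ has degree one. So
$\pi\circ\gamma_{\alpha,\beta}$ is an embedding.

The crossing points form disjoint sections over $U$, so we can blow them up in
families. The maps $\gamma_{\alpha,\beta}$ thus form a morphism
$U\times\PP^1\to\Mb{N}$. Its values at $t=1$ already include every point of
$\mathrm{M}_{0,N}$. Composing with $\pi$ gives the required covering family.
\end{proof}

\section{The cyclic curves as sums of F-curves}\label{sec:sum}

For $0\le i,l\le r$ put $P_{i,l}=\{0,a_1,\dots,a_i,b_1,\dots,b_l\}$. For
$1\le i,l\le r$ consider the F-curve $F_{i,l}=F(a_i,b_l,P_{i-1,l-1})$ on $\Mb{N}$.

\begin{theorem}\label{thm:sum}
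Every component of $\Mzn^G$ has class $\sum_{i,l=1}^r\pi_*F_{i,l}$. The nonzero
terms are F-curves with pairwise distinct partitions.
\end{theorem}

\begin{proof}
By \eqref{eq:F},
\[
F_{i,l}=\Delta(a_i\cup b_l)+\Delta(P_{i,l-1})+\Delta(P_{i-1,l})
-\Delta(P_{i-1,l-1})-\Delta(P_{i,l}).
\]
Summed over $i$ and $l$, the last four terms telescope to
\[
\Delta(P_{r,0})+\Delta(P_{0,r})-\Delta(P_{0,0})-\Delta(P_{r,r})
=\Delta(0\cup A)+\Delta(0\cup B).
\]
So $\sum F_{i,l}$ is the class \eqref{eq:cyclicclass}. Now apply $\pi_*$.

If $r\ge3$, the partition of $\pi_*F_{i,l}$ determines $i$, because it cuts $A$
into $\{a_1,\dots,a_{i-1}\}$, $\{a_i\}$ and $\{a_{i+1},\dots,a_r\}$. Likewise it
determines $l$. If $r=2$, the label $0$ is retained, and its part $P_{i-1,l-1}$
determines $i$ and $l$.
\end{proof}

This proves Theorem \ref{thm:cyclic} for each component, and so for the whole
locus when it is irreducible.

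\begin{remark}\label{rem:union}
A reducible locus is also a sum of distinct F-curves. Here $r\ge3$, and there are
fewer than $r$ components. The class \eqref{eq:cyclicclass} does not depend on
the ordering of $A$, so for the $u$-th component we may use the ordering
$a_{u+1},\dots,a_{u+r}$, with indices modulo $r$. Each resulting partition
determines $l$ as before. If $l>1$, the part containing $b_1$ meets $A$ in
$\{a_{u+1},\dots,a_{u+i-1}\}$. If $l=1$, the part containing $b_r$ meets $A$ in
$\{a_{u+i+1},\dots,a_{u+r}\}$. This cyclic interval determines $i$, and it
determines $u$ unless it is empty. If it is empty, then $a_{u+i}$ is the only
element of $A$ that forms a part by itself, which again determines $u$. So no
partition occurs twice.
\end{remark}

\section{Dihedral and polyhedral groups}\label{sec:noncyclic}

\subsection{Two inequalities}

Let $N$ again be any set of at least four labels. For formal sums of the
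$\Delta(I)$, write $E\succeq E'$ if $E-E'$ is a combination of F-curves with
nonnegative integer coefficients. For $S\subset N$ and disjoint $X,Y\subset N$,
put
\begin{align*}
T(S)&=\sum_{I\subset S,\ |I|=2}\Delta(I)-\Delta(S),\\
J(X,Y)&=T(X\cup Y)-T(X)-T(Y)\\
&=\sum_{x\in X,\ y\in Y}\Delta(x\cup y)+\Delta(X)+\Delta(Y)-\Delta(X\cup Y).
\end{align*}
Then $J$ is symmetric, and \eqref{eq:F} reads
\begin{equation}\label{eq:J}
J(X,Y\cup Z)=J(X,Y)+J(X,Z)+F(X,Y,Z).
\end{equation}

\begin{lemma}\label{lem:ineq}
\begin{enumerate}
\item If $Y=Y_1\sqcup\dots\sqcup Y_m$, then $J(X,Y)\succeq\sum_i J(X,Y_i)$.
\item Let $\mathcal L$ be a family of subsets of $M\subset N$ such that any two
distinct elements of $M$ lie in exactly one member. Then
$T(M)\succeq\sum_{L\in\mathcal L}T(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Iterating \eqref{eq:J} gives (1). For (2), order $M$ and write $S_{<x}$ for the
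set of elements of $S$ preceding $x$. By telescoping,
$T(S)=\sum_{x\in S}J(x,S_{<x})$ for all $S\subset M$. For each $x$, the set
$M_{<x}$ is the disjoint union of the sets $L_{<x}$ with $x\in L$. Apply (1) and
sum over $x$.
\end{proof}

\subsection{Moving a free orbit}

Let $G\subset\mathrm{PGL}_2$ be finite and noncyclic. A \emph{pole} is a point
$p\in\PP^1$ with nontrivial stabilizer $G_p$. Let $P$ be the set of poles. Each
$g\ne1$ in $G$ has exactly two fixed points, and its derivative at them is not
$1$. So the derivative embeds $G_p$ in $\CC^*$. Hence $G_p$ is cyclic, and its
nontrivial elements all have the same two fixed points. It follows that each
$g\ne1$ lies in exactly one of the subgroups $G_p$, and that each of these
subgroups arises from exactly two poles. Since $G$ is not cyclic, $|P|\ge4$.

Take $N=G\sqcup P$ as the set of labels, and define $\gamma:\PP^1\to\Mb{N}$ by
$x_g=g(t)$ for $g\in G$ and $x_p=p$ for $p\in P$.

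\begin{proposition}\label{prop:orbit}
We have $\gamma_*[\PP^1]\succeq0$.
\end{proposition}

\begin{proof}
If $g\ne h$ and $g(t)=h(t)=p$, then $gh^{-1}$ fixes $p$ with derivative different
from $1$. So $p$ is a pole, and the two graphs are transverse there. They are
also transverse to the constant graphs. For $t$ in the orbit of a pole $p$, the
set $\{g: g(t)=p\}$ is a right coset of $G_p$, and each right coset occurs for
one $t$. By Lemma \ref{lem:class},
\[
\gamma_*[\PP^1]=\sum_{(p,L)}\Delta(p\cup L),
\]
where $p$ runs over $P$ and $L$ over the right cosets of $G_p$.

Let $\mathcal L$ be the set of all these cosets. Each occurs in exactly two pairs
$(p,L)$, and any two distinct elements of $G$ lie in exactly one of them. Using
$\Delta(P)=\Delta(G)$ and $\Delta(N)=0$, we find
\begin{align*}
E_1&:=J(P,G)-\sum_{(p,L)}J(p,L)
=\sum_{(p,L)}\Delta(p\cup L)+2\Delta(G)-2\sum_{L\in\mathcal L}\Delta(L),\\
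E_2&:=T(G)-\sum_{L\in\mathcal L}T(L)
=\sum_{L\in\mathcal L}\Delta(L)-\Delta(G).
\end{align*}
Thus $\gamma_*[\PP^1]=E_1+2E_2$. Lemma \ref{lem:ineq}(1) gives
$J(P,G)\succeq\sum_pJ(p,G)\succeq\sum_{(p,L)}J(p,L)$, so $E_1\succeq0$. Lemma
\ref{lem:ineq}(2) gives $E_2\succeq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noncyclic}]
As in Lemma \ref{lem:components}, an interior fixed point is given by an injection
$[n]\to\PP^1$ that is equivariant for a faithful action of $G$ on $\PP^1$. Its
image consists of some poles and $k$ free orbits. By the classification of finite
subgroups of $\mathrm{PGL}_2$, there are finitely many such actions up to
conjugacy. So the interior fixed locus is a finite union of irreducible families.
In each, the action and the marked poles stay put and the $k$ free orbits move.

An isomorphism between two members of one family is a M\"obius map $\phi$ that
commutes with $G$ and fixes the marked poles. These maps permute $P$, so they
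form a finite group. Hence the family has dimension $k$ in $\mathrm{M}_{0,n}$. A
one-dimensional component $C$ therefore has $k=1$, and it is the image of
$\pi\circ\gamma$, where $\pi$ forgets the unmarked poles.

If the only such $\phi$ is the identity, then $\pi\circ\gamma$ is birational onto
$C$, and $[C]=\pi_*\gamma_*[\PP^1]\succeq0$ by Proposition \ref{prop:orbit}.
Otherwise take $\phi\ne1$. It has finite order, so it has two fixed points. They
include all marked poles, and $G$ permutes them. The subgroup of $G$ fixing both
is cyclic, hence of index two. A generator $\sigma$ splits the free orbit into
two cycles of length $|G|/2$ and fixes the marked poles. So $C$ is a component of
the curve $\Mzn^{\langle\sigma\rangle}$, and Theorem \ref{thm:cyclic} applies.
\end{proof}

\section{Examples on $\Mb{9}$ and $\Mb{12}$}\label{sec:examples}

Each use of \eqref{eq:J} contributes one explicit F-curve, so the proof produces
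formulas. Let $G$ be dihedral of order six, acting on a free orbit
$M=\{1,\dots,6\}$ through $(123)(456)$ and $(14)(26)(35)$. We write sets as
strings of labels. The family $\mathcal L$ consists of $123$, $456$ and the nine
pairs meeting both. The proof of Lemma \ref{lem:ineq}(2) gives
\[
E_2=\sum_{x=4}^6\bigl(F(x,1,2)+F(x,12,3)\bigr)+F(5,123,4)+F(6,123,45).
\]
A marked pole $p$ with cosets $X,Y,Z$ contributes to $E_1$ the terms
\[
R(p;X,Y,Z)=F(p,X,Y)+F(p,X\cup Y,Z).
\]

\begin{example}
The curve on $\Mb{9}$ fixed by $(123)(456)(789)$ and $(14)(26)(35)(89)$, treated
in \cite[Sections 6 and 7]{MS14}, has class
\[
F(M,7,8)+R(7;14,26,35)+R(8;16,25,34)+R(9;15,24,36)+2E_2.
\]
\end{example}

\begin{example}
The curve on $\Mb{12}$ fixed by $(123)(456)(789)(abc)$ and
$(14)(26)(35)(89)(bc)$, treated in \cite[Section 8]{MS14}, has class
\begin{align*}
&F(M,7,8)+F(M,78,9)+F(M,789,a)+F(M,789a,b)+2E_2\\
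&\quad+\sum_{p\in\{7,a\}}R(p;14,26,35)+\sum_{p\in\{8,b\}}R(p;16,25,34)
+\sum_{p\in\{9,c\}}R(p;15,24,36).
\end{align*}
\end{example}

Expanding these two sums by \eqref{eq:F} recovers the intersection numbers listed
in \cite[Section 5]{MS14}.

\end{document}
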